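\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\avg}{\operatorname{avg}}

\begin{document}

\title[On the conjecture of Wilf]{On the conjecture of Wilf for numerical semigroups of fixed embedding dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in each embedding dimension $\nu$, the conjecture of Wilf holds for all but finitely many numerical semigroups. It holds whenever the conductor is at least $1620\nu^5$ times the multiplicity. For $\nu\ge3$ and large multiplicity, the conjectured density $1/\nu$ can be raised to $1/\nu+1/(27\nu^2)$.
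\end{abstract}

\maketitle

\section{Introduction}

Let $S\subseteq\NN$ be a numerical semigroup with embedding dimension $\nu$, multiplicity $m$ and conductor $c$, and let $n$ be the number of elements of $S$ smaller than $c$. In 1978, Wilf \cite{Wi} asked whether
\[
W(S):=\nu n-c\ \ge\ 0 .
\]
This has been confirmed for $\nu\le3$ in \cite{FGH}, for $c\le 3m$ in \cite{E1}, for $3\nu\ge m$ in \cite{E2}, and for $m\le19$ in \cite{BGOW} and \cite{KS}; see \cite{De} for a survey. For a fixed $\nu\ge4$, the closest general result known to us is due to Zhai \cite{Zh}: given $\varepsilon>0$, one has $n/c\ge 1/\nu-\varepsilon$ with finitely many exceptions. The purpose of this note is to remove the $\varepsilon$, and to show that the truth lies on the other side of $1/\nu$.

In algebraic terms, $c$ and $n$ are the colengths of the conductor ideal in the normalization of the monomial curve $\KK[[S]]$ and in $\KK[[S]]$ itself. Wilf's inequality bounds their ratio by the embedding dimension; see \cite{DM} for this point of view. It is an equality when $\nu=2$, and also for the semigroups
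\begin{equation}\label{eq:extremal}
\langle m,\ qm+1,\ qm+2,\ \dots,\ qm+m-1\rangle,\qquad q\ge1,
\end{equation}
which have \emph{maximal embedding dimension} $\nu=m$. Moscariello and Sammartano \cite{MS} asked whether there are other cases of equality.

To state the results, let $m<a_1<\dots<a_r$ be the minimal generators of $S$, so that $\nu=r+1$. Throughout, we assume that $\nu\ge3$. We will prove that
\begin{align*}
W(S)&>\frac{c}{27\nu}&&\text{if } c\ge40\nu^2a_1 \text{ or } m\ge(40\nu^2)^{\nu-1},\\
W(S)&>\frac{c}{3240\nu^4}-\frac{\nu m}{2}&&\text{if } m\ne\nu .
\end{align*}
Consequently, each embedding dimension contains only finitely many counterexamples to the conjecture, and only finitely many cases of equality besides \eqref{eq:extremal}. These finite sets are explicitly bounded, but the bounds are far too large for a computer search. We do not show that the sets are empty, not even for $\nu=4$.

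Our strategy has some resemblance to the proof by Lin and Shen \cite{LS} of a conjecture of Vasconcelos on Rees algebras. They record only a profile of a Gr\"obner basis of a toric ideal. From it they see that certain colon ideals of the initial ideal are extended from a smaller polynomial ring, and the missing variables then supply depth. In Section 2, we record a profile of the initial ideal attached to the Ap\'ery set of $S$. All of its minimal generators but one come from a smaller polynomial ring, and so certain colon ideals stay constant along a missing variable. In Section 3, these missing variables supply a lower bound for the error term in Zhai's averaging inequality, which proves the main theorem. The last section treats the extremal cases and derives the finiteness statements.

\section{A profile of the initial ideal}

Let $e_1,\dots,e_r$ be the unit vectors of $\NN^r$. For $u\in\NN^r$, put $|u|=\sum_iu_i$ and $w(u)=\sum_ia_iu_i$. We call $w(u)$ the \emph{weight} of $u$, and its residue modulo $m$ the \emph{class} of $u$. Order $\NN^r$ by weight, breaking ties lexicographically. This is a monomial order on $\KK[X_1,\dots,X_r]$, where $\KK$ is any field. Let $J$ be the initial ideal of the lattice ideal
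\[
\langle X^u-X^v\mid w(u)\equiv w(v) \bmod m\rangle,
\]
and let $D=\{u\mid X^u\notin J\}$. Thus $D$ consists of the smallest vector of each class. It is an order ideal of $\NN^r$ with $m$ elements, and $w$ maps it bijectively onto the Ap\'ery set $\{s\in S\mid s-m\notin S\}$. Since each $a_i$ is a minimal generator, $D$ contains $e_1,\dots,e_r$. We will repeatedly use the fact that two vectors of $D$ in the same class are equal.

The following profile of $J$ is known in the theory of Cayley digraphs, where it says that a tile has at most one ``notch''; see \cite{FFZ} and \cite{DF}. It was used in \cite{FXZ} to bound lattice covering densities of simplices.

\begin{Proposition}\label{prop:profile}
At most one minimal monomial generator of $J$ involves all the variables.
\end{Proposition}

\begin{proof}
Let $X^q$ be such a generator, and let $v\in D$ lie in the class of $q$. If $v_i>0$ for some $i$, then $q-e_i$ and $v-e_i$ are distinct vectors of $D$ in the same class. Hence $v=0$. If $X^{q'}$ is another such generator, then $q-e_1$ and $q'-e_1$ are therefore vectors of $D$ in the same class, and $q=q'$.
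\end{proof}

For $u\in D$ and $1\le j\le r$, define $h_j(u)\in\NN$ by
\[
(J:X^u)\cap\KK[X_j]=\langle X_j^{h_j(u)+1}\rangle .
\]
The \emph{$j$-line} through $u$ is $(u+\mathbb{Z}e_j)\cap D$. Its \emph{top} is $t_j(u):=u+h_j(u)e_j$. For $i\ne j$, put
\[
D_{j,i}:=\{u\in D\mid h_j(u)=h_j(u-u_ie_i)\}.
\]
In other words, $u\in D_{j,i}$ when the above colon ideal is unchanged by deleting $X_i$ from $X^u$. The function $h_j$ is non-increasing along each $i$-line. Hence $D_{j,i}$ meets each $i$-line in an initial segment, on which $h_j$ is constant.

\begin{Corollary}\label{cor:colon}
Let $u\in D$. For every $j$, with at most one exception, $u\in D_{j,i}$ for some $i\ne j$.
\end{Corollary}

\begin{proof}
For each $j$, choose a minimal generator $X^q$ of $J$ with $q\le t_j(u)+e_j$ componentwise. Then $q_j=u_j+h_j(u)+1>0$, and $q_l\le u_l$ for $l\ne j$. If $q_i=0$ for some $i$, then $q\le t_j(u)-u_ie_i+e_j$. This gives $h_j(u-u_ie_i)\le h_j(u)$, so $u\in D_{j,i}$. Otherwise $X^q$ is the exceptional generator of Proposition \ref{prop:profile}. If that generator were chosen for two values of $j$, then $q\le u$, contradicting $u\in D$.
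\end{proof}

We also need to control the maximal elements of $D$ for the componentwise order. Call $v\in D$ \emph{inner} if $v+e_i\in D$ for all $i$, and \emph{partial} if it is neither inner nor maximal. The proof below adapts the usual difference counting for Sidon sets; cf.\ \cite{KT}.

\begin{Proposition}\label{prop:maximal}
Suppose that $D$ has $t$ maximal elements and $p$ partial elements. If $m\ne\nu$, then $p\ge1$ and $t\le2rp$.
\end{Proposition}

\begin{proof}
The inner elements form an order ideal $D^\circ$ with $m-t-p$ elements. Put $e_0=0$, and consider the vectors $v-e_j$ with $v\in D^\circ$ and $0\le j\le r$. If $v-e_j$ and $v'-e_l$ have the same class, then so do $v+e_l\in D$ and $v'+e_j\in D$, and hence $v-e_j=v'-e_l$. So there are at most $m$ distinct vectors of this form. They are the elements of $D^\circ$, together with one further vector for each line of $D^\circ$ in each of the $r$ directions. Thus $D^\circ$ has at most $t+p$ lines in total.

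Now count the pairs $(z,j)$ with $z$ maximal and $z_j>0$. If $z-e_j$ is inner, then it is the last point of a $j$-line of $D^\circ$. This accounts for at most $t+p$ pairs. Otherwise $z-e_j$ is partial, and each partial element arises from at most $r-1$ pairs. Therefore
\begin{equation}\label{eq:support}
\sum_{z\text{ maximal}}\bigl(|\supp z|-1\bigr)\le rp .
\end{equation}
At most $r$ maximal elements lie on the coordinate axes, so $t\le r+rp$.

It remains to exclude $p=0$. In that case, \eqref{eq:support} shows that $D$ lies on the axes. As $r\ge2$, no $e_i$ is inner, so every $e_i$ is maximal. Then $D=\{0,e_1,\dots,e_r\}$ and $m=\nu$.
\end{proof}

\section{The conjecture of Wilf}

Let $M:=\max_{u\in D}w(u)$. For $u\in D$, put
\[
d(u):=M-w(u)\quad\text{and}\quad d_i(u):=d(t_i(u))=d(u)-a_ih_i(u).
\]
These are non-negative integers. Writing $\avg$ for the average over $D$, we set
\[
\sigma_i:=\avg d_i\qquad\text{and}\qquad\sigma:=\sigma_1+\dots+\sigma_r .
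\]
Our starting point is the averaging argument of Zhai \cite{Zh}, with its error term retained; see also \cite{HRW}.

\begin{Lemma}\label{lem:Zhai}
We have $(r+1)\avg d=M+\sigma$ and
\begin{equation}\label{eq:W}
W(S)=\sigma-\frac{(r-1)(m-1)}{2}.
\end{equation}
\end{Lemma}

\begin{proof}
On each $i$-line, $h_i(u)$ and $u_i$ take the same values in opposite orders. Hence $\sigma_i=\avg d-a_i\avg u_i$. Summing over $i$ gives $\sigma=r\avg d-\avg w=(r+1)\avg d-M$.

By Selmer's formulas \cite{Se}, $c=M-m+1$, and $S$ has $\avg w-(m-1)/2$ gaps. Thus $n=\avg d-(m-1)/2$, and \eqref{eq:W} follows.
\end{proof}

\begin{Remark}\label{rem:Zhai}
The first identity uses only that $D$ is a finite order ideal and that $M$ bounds its weights. Thus, if a non-empty finite order ideal of $\NN^s$ has all weights at most $M'$, then $M'-w$ has average at least $M'/(s+1)$ on it.
\end{Remark}

Zhai's theorem rests on the inequality $\sigma\ge0$. We will show that $\sigma$ is at least a definite fraction of $M$. For $\tau>0$, let
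\[
f_i(\tau):=\frac1m\,\bigl|\{u\in D\mid a_iu_i<\tau\}\bigr|
\]
be the proportion of $D$ lying near the $i$-th coordinate hyperplane. The first step converts the constant colon ideals of Section 2 into a lower bound for $\sigma$.

\begin{Proposition}\label{prop:walls}
For every $\tau>0$, we have $\sigma\ge(r-1)\,\tau\,\bigl(1-\sum_{i=1}^rf_i(\tau)\bigr)$.
\end{Proposition}

\begin{proof}
Fix $i\ne j$, and let $v,v+e_i,\dots,v+\ell e_i$ be the segment in which $D_{j,i}$ meets some $i$-line. Here $v_i=0$. Since $h_j$ is constant on this segment,
\[
d_j(v+se_i)=d_j(v+\ell e_i)+(\ell-s)a_i\ge(\ell-s)a_i\qquad\text{for }0\le s\le\ell.
\]
So the points of the segment with $d_j<\tau$ are no more numerous than those with $a_iu_i<\tau$. It follows that at most $mf_i(\tau)$ elements $u\in D_{j,i}$ satisfy $d_j(u)<\tau$.

By Corollary \ref{cor:colon}, at least $(r-1)m$ pairs $(u,j)$ satisfy $u\in D_{j,i}$ for some $i\ne j$. By the previous paragraph, at most $(r-1)m\sum_if_i(\tau)$ of them have $d_j(u)<\tau$. Each remaining pair contributes at least $\tau$ to $m\sigma=\sum_{u,j}d_j(u)$.
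\end{proof}

To apply this, we need upper bounds for the $f_i$. They come from filtering $D$ by the degree in $X_i$.

\begin{Lemma}\label{lem:slab}
If $0<\tau<M$, then $f_i(\tau)\le r(\sigma_i+\tau+a_i)/(M-\tau)$.
\end{Lemma}

\begin{proof}
Let $Z=\{u\in D\mid a_iu_i<\tau\}$. A non-empty layer $\{u\in Z\mid u_i=s\}$ is an order ideal in the other $r-1$ coordinates, and their weight is at most $M-sa_i$. By Remark \ref{rem:Zhai}, the average of $d$ on this layer is at least $(M-sa_i)/r\ge(M-\tau)/r$. Hence
\[
\frac{(M-\tau)|Z|}{r}\le\sum_{u\in Z}d(u)\le m\sigma_i+a_i\sum_{u\in Z}h_i(u).
\]
An $i$-line with $\ell$ points has at most $\lceil\tau/a_i\rceil$ points in $Z$, and $h_i<\ell$ at each of them. Thus $a_i\sum_{u\in Z}h_i(u)\le(\tau+a_i)m$, which completes the proof.
\end{proof}

This estimate is poor when $a_i$ is large. However, a generator much larger than $a_1$ makes its own contribution to $\sigma$.

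\begin{Lemma}\label{lem:large}
Let $i\ge2$ and $0<b\le a_i$. If $f_1(b)\le1/2$, then $b\le4\sigma_i+2a_1$.
\end{Lemma}

\begin{proof}
We may assume that $b\ge2a_1$. Put $k=\lfloor b/a_1\rfloor$. Cut each $1$-line into blocks of $k$ consecutive points, leaving fewer than $k$ points over. On each line, the points left over are no more numerous than the points with $a_1u_1<b$. Hence the blocks cover at least half of $D$.

On a block, the values of $d$ form an arithmetic progression with $k$ terms and difference $a_1$. Since $ka_1\le a_i$, their least non-negative residues modulo $a_i$ differ pairwise by at least $a_1$. Now $d_i(u)\ge0$ and $d_i(u)\equiv d(u)\bmod a_i$, so $d_i(u)$ is at least the residue of $d(u)$. The average of $d_i$ on a block is therefore at least $(k-1)a_1/2\ge(b-2a_1)/2$. Consequently $\sigma_i\ge(b-2a_1)/4$.
\end{proof}

We now combine these three estimates.

\begin{Proposition}\label{prop:long}
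If $M\ge40r^2a_1$, then $\sigma\ge M/(20r)$.
\end{Proposition}

\begin{proof}
Suppose that $\sigma<M/(20r)$, and put $\beta=M/(4r)$. Since $r\ge2$, Lemma \ref{lem:slab} gives
\[
f_1(\beta)\le\frac{\frac1{20}+\frac14+\frac1{80}}{1-\frac18}=\frac5{14}<\frac12 .
\]
For $i\ge2$, we may thus apply Lemma \ref{lem:large} with $b=\min(a_i,\beta)$ and obtain
\[
\min(a_i,\beta)\le4\sigma_i+2a_1<\frac{M}{5r}+\frac{M}{40r}<\beta .
\]
Hence $a_i\le4\sigma_i+2a_1$. This holds trivially for $i=1$, so $\sum_ia_i\le4\sigma+2ra_1$.

Next, take $\tau=M/(4r^2)$. Summing Lemma \ref{lem:slab} over $i$, we get
\[
\sum_{i=1}^rf_i(\tau)\le\frac{r(5\sigma+r\tau+2ra_1)}{M-\tau}
\le\frac{\frac14+\frac14+\frac1{20}}{1-\frac1{16}}=\frac{44}{75}.
\]
Proposition \ref{prop:walls} now yields
\[
\sigma\ge\frac{(r-1)M}{4r^2}\cdot\frac{31}{75}\ge\frac{31M}{600r}>\frac{M}{20r},
\]
a contradiction.
\end{proof}

When $M/a_1$ is small, the elements of $D$ have small degree, and Proposition \ref{prop:maximal} takes over.

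\begin{Proposition}\label{prop:short}
If $m\ne\nu$ and $M<40r^2a_1$, then $\sigma>M/(3240r^4)$.
\end{Proposition}

\begin{proof}
Let $k=\max_{u\in D}|u|$. Since $ka_1\le M$, we have $k\le40r^2-1$. Let $N$ be the number of pairs $(u,j)$ for which $t_j(u)$ is not maximal in $D$. Each such pair has $d_j(u)\ge a_1$, so $m\sigma\ge Na_1$. A partial element is its own top in some direction. Hence $N\ge p$, in the notation of Proposition \ref{prop:maximal}.

A maximal element $z$ equals $t_j(u)$ for exactly $\sum_j(z_j+1)=|z|+r$ pairs $(u,j)$. Counting all $rm$ pairs and using Proposition \ref{prop:maximal}, we find
\[
rm\le t(k+r)+N\le\bigl(2r(k+r)+1\bigr)N .
\]
Therefore
\[
\sigma\ge\frac{a_1}{2k+2r+1}\ge\frac{a_1}{81r^2}>\frac{M}{3240r^4}.\qedhere
\]
\end{proof}

All the ingredients of the main result are now in place.

\begin{Theorem}\label{thm:main}
Let $S$ be a numerical semigroup of embedding dimension $\nu\ge3$.
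\begin{enumerate}
\item[(a)] If $c\ge40\nu^2a_1$ or $m\ge(40\nu^2)^{\nu-1}$, then
\[
\frac nc>\frac1\nu+\frac1{27\nu^2}.
\]
\item[(b)] If $m\ne\nu$, then
\[
W(S)>\frac{c}{3240\nu^4}-\frac{\nu m}{2}.
\]
\end{enumerate}
\end{Theorem}

\begin{proof}
(a) We first check that $M\ge40r^2a_1$. Under the first hypothesis, this follows from $M\ge c$. Under the second, $|D|>(40r^2)^r$, so some element of $D$ has a coordinate that is at least $40r^2$. Now $(r-1)(m-1)/2<ra_1/2\le M/(80r)$. Thus \eqref{eq:W} and Proposition \ref{prop:long} give
\[
W(S)>\frac{M}{20r}-\frac{M}{80r}=\frac{3M}{80r}>\frac{c}{27\nu}.
\]
Dividing by $\nu c$ proves the assertion.

(b) By Propositions \ref{prop:long} and \ref{prop:short}, we have $\sigma>M/(3240r^4)>c/(3240\nu^4)$ in all cases. It remains to apply \eqref{eq:W}.
\end{proof}

\section{Applications to the extremal cases}

In this section we ask how small $W(S)$ can be. The case $m=\nu$, excluded from Theorem \ref{thm:main}(b), is well understood; cf.\ \cite{FGH}. For completeness, we read it off from \eqref{eq:W}.

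\begin{Proposition}\label{prop:med}
If $m=\nu$, then $W(S)\ge0$, with equality exactly for the semigroups \eqref{eq:extremal}.
\end{Proposition}

\begin{proof}
Here $D=\{0,e_1,\dots,e_r\}$, and each $e_i$ equals $t_j(u)$ for $r+1=m$ pairs $(u,j)$. Hence
\[
W(S)=\sum_{i=1}^r(a_r-a_i)-\binom r2\ge0 .
\]
Equality holds exactly when $a_1,\dots,a_r$ are consecutive integers. None of these $m-1$ integers is divisible by $m$, so this means that $S$ has the form \eqref{eq:extremal}.
\end{proof}

Together with Theorem \ref{thm:main}(b), this gives a counterpart, for large conductors, of Eliahou's theorem for $c\le3m$.

\begin{Corollary}\label{cor:depth}
The conjecture of Wilf holds whenever $c\ge1620\nu^5m$.
\end{Corollary}

There are only finitely many numerical semigroups with a given conductor. Hence we also obtain the announced strengthening of Zhai's theorem.

\begin{Corollary}\label{cor:finite}
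Fix $\nu\ge3$. If $W(S)\le0$ and $S$ is not of the form \eqref{eq:extremal}, then
\[
m<(40\nu^2)^{\nu-1}\qquad\text{and}\qquad c<1620\nu^5m .
\]
In particular, in embedding dimension $\nu$, both the conjecture of Wilf and the description of equality proposed in \cite{MS} hold with at most finitely many exceptions.
\end{Corollary}

\begin{proof}
By Proposition \ref{prop:med}, we have $m\ne\nu$. The two bounds now follow from the two parts of Theorem \ref{thm:main}.
\end{proof}

Finally, outside maximal embedding dimension, Wilf's inequality is not even asymptotically sharp.

\begin{Corollary}\label{cor:gap}
Fix $\nu\ge3$. All but finitely many numerical semigroups with embedding dimension $\nu$ and multiplicity $m\ne\nu$ satisfy
\[
\frac nc>\frac1\nu+\frac1{6480\nu^5}.
\]
\end{Corollary}

\begin{proof}
By Theorem \ref{thm:main}(a), we may assume that $m<(40\nu^2)^{\nu-1}$. All but finitely many such semigroups have $c\ge3240\nu^5m$. For these, Theorem \ref{thm:main}(b) gives $W(S)>c/(6480\nu^4)$.
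\end{proof}

\begin{Remark}
Neither hypothesis of Corollary \ref{cor:gap} can be dropped. The semigroups with $\nu=2$, and those in \eqref{eq:extremal} with fixed $m$, form infinite families with $n/c=1/\nu$. We do not claim that our constants or the powers of $\nu$ are optimal.
\end{Remark}

\end{document}
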